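# A counting proof of the rate-region theorem for multilevel diversity coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Weber and Walsh describe the rate region of every multilevel diversity coding system in terms of entropy vectors. Their proof rests on the network coding theorem of Yan, Yeung and Zhang. We give a direct proof of about a page. The code is deterministic and consists of looking up entries in lists, whose sizes are ratios of multinomial coefficients. As a supplement, we prove briefly that three of their four minor operations preserve the sufficiency of a class of codes, and we show that the claim for the fourth operation is false.

## 1. Introduction

### The theorem

Logarithms are to base $q$. A *multilevel diversity coding system* (MDCS) consists of the following.

- Independent memoryless sources $X_1,\dots,X_K$ on finite alphabets, with entropies $r_k=H(X_k)$.
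- A finite set $E$ of encoders, each of which sees all the sources.
- Finitely many decoders. Decoder $d$ sees the outputs of a nonempty set $F_d\subseteq E$, its *fan*. It must recover $X_1,\dots,X_{\ell_d}$, where $\ell_d$ is its *level*.

A vector $R\in\mathbb R_{\ge0}^E$ is *achievable* if there are codes of block length $n=1,2,\dots$ in which encoder $e$ takes at most $q^{nR_e+o(n)}$ values and every decoder errs with probability $o(1)$.

The $o(n)$ amounts to the usual closure of the rate region. This closure is implicit in [1] and explicit in [2]. Without it, Theorem 1 would fail for a single nonuniform source at $R=H(X)$.

Let $N$ be the set of symbols $Y_1,\dots,Y_K$ and $U_e$ for $e\in E$. For a set function $h$ on $N$ with $h(\emptyset)=0$, write $h(A\mid B)=h(A\cup B)-h(B)$. Let $\Gamma^*$ be the set of entropy vectors $A\mapsto H(Z_A)$ of finitely valued random variables $(Z_i)_{i\in N}$. Let $\mathcal L$ be the linear space defined by
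$$h(Y_{\le K})=\sum_k h(Y_k),\qquad h(U_e\mid Y_{\le K})=0\quad(e\in E).$$
Finally, let $\mathcal C_0$ be the closed convex hull of $\Gamma^*\cap\mathcal L$.

**Theorem 1** ([1, Theorem 1]). *$R$ is achievable if and only if some $h\in\mathcal C_0$ satisfies $h(Y_k)\ge r_k$ for all $k$, together with*
$$h(U_e)\le R_e\quad\text{for all }e,\tag{1}$$
$$h(Y_{\le \ell_d}\mid U_{F_d})=0\quad\text{for all }d.\tag{2}$$

This is the theorem on which the rate-region computations and the minor theory of [1] are built.

### Previous proofs

Li, Weber and Walsh deduce Theorem 1 from the characterization for general acyclic networks by Yan, Yeung and Zhang [3]. That proof uses random codebooks, strong typicality and time sharing. It is adapted to hyperedge networks in [2].

For colocated sources, Chan and Grant [4] proved more: $\mathcal C_0$ can be replaced by $\overline{\Gamma^*}\cap\mathcal L$, and uniform messages can be sent with zero error. They approximate $h$ by quasi-uniform random variables and repair the functional dependences. They must then extract independent messages from variables that are only nearly independent. Langberg and Effros [5] reproved the equality of the zero-error and vanishing-error regions by random binning. These are the simplest arguments I know of.

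### What is new

Let $\mathcal C$ be the closed conic hull of $\Gamma^*$. We prove the following stronger statement.

**Theorem 1′.** *The following are equivalent.*

(i) *$R$ is achievable.*

(ii) *Some $h\in\mathcal C_0$ satisfies (1), (2) and $h(Y_k)=r_k$ for all $k$.*

(iii) *Some $h\in\mathcal C$ satisfies (1), (2) and*
$$h(Y_k\mid Y_{<k})\ge r_k\quad\text{for all }k.\tag{3}$$

On $\mathcal C\cap\mathcal L$ we have $h(Y_k\mid Y_{<k})=h(Y_k)$, because the left side is at most the right and their sums over $k$ agree. So the condition in Theorem 1 follows from (ii) and implies (iii). Thus Theorem 1′ implies Theorem 1, and also its variant with any set between $\mathcal C_0$ and $\mathcal C\cap\mathcal L$. This includes the Chan–Grant formula for MDCS.

The simplification comes from one observation: **when demands are nested, independence of the $Y_k$ is not needed.** Whoever wants message $k$ also wants all earlier messages. So message $k$ can be stored as the position of $y_k$ among the possible continuations of $y_1,\dots,y_{k-1}$.

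This removes the random codebooks, the joint-typicality analysis and the extraction of independent messages. The only outside results used are Stirling's formula, Fano's inequality and Shannon's source coding theorem for a single source. Since the argument uses nestedness, it does not reprove the general network theorems of [3, 4].

The other ingredients are known. The counting lemma is the type-class construction of Chan and Yeung [6], proved here in full. Sending a position in a list is enumerative coding [7], and Chan and Grant [4] use it to make approximate decodability exact. Choosing each codeword conditionally on the earlier ones is familiar from broadcast channels with degraded message sets.

Section 2 contains the whole proof. Sections 3 and 4 settle the other general claim of [1], the inheritance of code sufficiency by minors. I do not recheck the computer enumeration in [1].

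## 2. Proof of Theorem 1′

The implication (ii)⇒(iii) was noted above.

### Converse: (i)⇒(ii)

Given the code of length $n$, take $Y_k=X_k^n$ and let $U_e$ be the output of encoder $e$. Let $h_n$ be the entropy vector of these variables, divided by $n$. Both $nh_n$ and $0$ lie in $\Gamma^*\cap\mathcal L$, so $h_n\in\mathcal C_0$. We have
$$h_n(Y_k)=r_k,\qquad h_n(U_e)\le R_e+o(1),\qquad h_n(Y_{\le\ell_d}\mid U_{F_d})=o(1),$$
the last by Fano's inequality. All coordinates of $h_n$ lie in $[0,\sum_k r_k]$, so the sequence has a limit point. Any limit point satisfies (ii). ∎

### A counting lemma

Let $T$ be a finite set of tuples $t=(t_i)_{i\in N}$. For $A,B\subseteq N$ and $t\in T$, define the *list*
$$T(A\mid t_B)=\{s_A: s\in T,\ s_B=t_B\}.$$
For $B=\emptyset$ this is the projection of $T$ onto $A$, written $T_A$.

**Lemma.** *For every $h\in\mathcal C$ there are nonempty finite sets $T=T^{(n)}$ such that, for all $A,B\subseteq N$, the size of $T(A\mid t_B)$ does not depend on $t\in T$ and equals $q^{nh(A\mid B)+o(n)}$.*

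*Proof.* First suppose that $h$ is a finite sum $\sum_j\lambda_jh_j$, where $\lambda_j>0$ and $h_j$ is the entropy vector of a distribution $\mu_j$. Form a matrix with rows indexed by $N$ and one block of columns for each $j$. Block $j$ contains $\lfloor n\lambda_j\mu_j(z)\rfloor$ copies of each column $z$. Let $T$ consist of all matrices obtained by permuting columns within blocks, each viewed as the tuple of its rows.

Then $|T_A|$ is a product of multinomial coefficients, one for each block. In block $j$, a column $a$ on the rows $A$ occurs $n\lambda_j\mu_j\{z:z_A=a\}+O(1)$ times. Stirling's formula gives
$$\log|T_A|=\sum_j n\lambda_jh_j(A)+o(n)=nh(A)+o(n).$$
A column permutation taking $t$ to $t'$ maps $T(A\mid t_B)$ bijectively onto $T(A\mid t'_B)$. So these lists have a common size, which must be $|T_{A\cup B}|/|T_B|$, as required.

A general $h\in\mathcal C$ is a limit of such sums $h^{(m)}$. At length $n$ use the set built for $h^{(m(n))}$, where $m(n)\to\infty$ sufficiently slowly. ∎

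### Achievability: (iii)⇒(i)

By the source coding theorem, $X_k^n$ can be represented, with error probability $o(1)$, by an integer $m_k$ with $0\le m_k<q^{nr_k+o(n)}$. We deliver these integers without error.

Take $T$ from the lemma, and number the entries of every list starting from $0$. Let $M_k$ be the common size of the lists $T(Y_k\mid y_{<k})$.

**Encoding.** Every encoder performs the same computation.

1. Write $m_k=a_kM_k+b_k$ with $0\le b_k<M_k$.
2. For $k=1,\dots,K$ in turn, let $y_k$ be entry number $b_k$ of $T(Y_k\mid y_{<k})$.
3. By construction $y=(y_1,\dots,y_K)$ extends to a tuple $(y,u)\in T$. Take the first extension.
4. For each decoder $d$, let $c_d$ be the position of $y_{\le\ell_d}$ in $T(Y_{\le\ell_d}\mid u_{F_d})$.

Encoder $e$ sends $u_e$, together with all the numbers $a_k$ and $c_d$.

**Decoding.** Decoder $d$ finds $y_{\le\ell_d}$ from $u_{F_d}$ and $c_d$. For each $k\le\ell_d$ it now knows both $y_{<k}$ and $y_k$. So it knows the position $b_k$, and hence $m_k=a_kM_k+b_k$.

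**Rate.** By the lemma:

- (1) implies that $u_e$ takes at most $q^{nR_e+o(n)}$ values;
- (2) implies that each $c_d$ takes at most $q^{o(n)}$ values;
- (3) implies $M_k\ge q^{nr_k-o(n)}$, so each $a_k$ takes at most $q^{o(n)}$ values.

The numbers of sources and decoders are fixed, so encoder $e$ takes at most $q^{nR_e+o(n)}$ values. This proves Theorem 1′, and with it Theorem 1. ∎

**Remark (countable alphabets).** The theorem also holds if sources and entropy vectors may use countable alphabets with finite entropy. The cone $\mathcal C$ is unchanged, since the entropies of finite truncations converge. In the converse, apply Fano's inequality to a finite truncation $\tilde X$ of the sources. This gives $h_n(Y_{\le\ell_d}\mid U_{F_d})\le H(X\mid\tilde X)+o(1)$, and $H(X\mid \tilde X)$ can be made arbitrarily small.

## 3. Inheritance by minors

For an instance $\mathsf A$, let $\mathcal R(\mathsf A)$ be the set of pairs $(r,R)$ for which $R$ is achievable with source entropies $r$. Say that $h\in\mathcal L$ *certifies* $(r,R)$ if it satisfies (1), (2) and $h(Y_k)=r_k$ for all $k$. By Theorem 1′, $\mathcal R(\mathsf A)$ is the cone of pairs certified by some $h\in\mathcal C$.

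Three smaller cones are studied in [1].

- The *vector linear* region $\mathcal R_q$ consists of the pairs certified by a conic combination of rank functions $A\mapsto\dim\sum_{i\in A}V_i$, where the $V_i$ are subspaces of a finite $\mathbb F_q$-vector space.
- The *scalar linear* region $\mathcal R_{s,q}$ is defined in the same way, with all $\dim V_i\le1$.
- The *superposition* region $\mathcal R_{sp}$ consists of the pairs for which there are $x_{ek}\ge0$ with $\sum_kx_{ek}\le R_e$ for all $e$, and $\sum_{e\in F_d}x_{ek}\ge r_k$ whenever $k\le\ell_d$.

All three lie in $\mathcal R$. For the first two, restricting a uniformly random linear functional to each $V_i$ shows that rank functions are entropy vectors. For the third, give each compressed source its own Reed–Solomon code. A class of codes *suffices* for $\mathsf A$ if its region equals $\mathcal R(\mathsf A)$.

The minor operations of [1] are as follows.

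- *Deleting source $k$* removes it from the instance and from all demands.
- *Deleting encoder $e$* removes it from the instance and from all fans.
- *Contracting encoder $e$* removes it together with every decoder that sees it.
- *Unifying two encoders* identifies them in all fans.

Decoders that become redundant are discarded, which changes none of the regions. If deleting an encoder would empty a fan, [1] also deletes the sources demanded by that decoder. We perform those source deletions first, so no empty fan arises.

**Theorem 2** ([1, Section V-C]). *Source deletion, encoder deletion and encoder contraction preserve the sufficiency of each of the three classes.*

*Proof.* Suppose the class suffices for $\mathsf A$, and let $\mathsf A'$ result from one operation. Extend a given point of $\mathcal R(\mathsf A')$ by setting, respectively,
$$r_k=0,\qquad R_e=0,\qquad\text{or}\qquad R_e=r_1+\dots+r_K.$$
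The extended point lies in $\mathcal R(\mathsf A)$: keep the same codes, with source $k$ constant, encoder $e$ silent, or encoder $e$ sending all the compressed sources. It therefore has a certificate $h$ or $x$ in the given class.

Restrict this certificate to the sources and encoders of $\mathsf A'$. The restriction stays in the class. After contraction, the conditions for $\mathsf A'$ are among those for $\mathsf A$. After a deletion, the removed symbol has $h$-value zero, so omitting it changes no value of $h$. Likewise, a deleted encoder has all $x_{ek}=0$, and deleting a source only relaxes the conditions on $x$. Hence the restriction certifies the given point. ∎

## 4. Unification does not preserve sufficiency

In the arXiv version of [1], the corollary on vector linear codes in Section V-C also covers unification. So does the proof of the corollary on superposition coding. The argument gives the two encoders $e,f$ the rate $R_{e'}$ of the unified encoder and takes a code from the sufficient class. It then assumes $H(U_e,U_f)\le R_{e'}$, although only the two separate entropies are so bounded. The later paper [2] uses only deletions and contractions.

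The gap cannot be repaired, even for instances satisfying conditions (C1)–(C5) of [1]. We call such instances *valid*. The conditions say:

- (V1) If $d\ne d'$ and $F_d\subseteq F_{d'}$, then $\ell_d<\ell_{d'}$.
- (V2) Distinct encoders are seen by distinct sets of decoders, and each encoder is seen by some decoder.
- (V3) Every level $1,\dots,K$ occurs.

**Theorem 3.** *A single unification, taking a valid instance to a valid instance, can destroy the sufficiency of superposition coding. The same holds for vector linear codes over any given $\mathbb F_q$.*

### Proof for superposition coding

Take the valid instance with level-1 fans $\{1\},\{2,3\}$ and level-2 fans $\{1,2\},\{1,4\}$. Every achievable point satisfies the cut-set bounds
$$\sum_{e\in F_d}R_e\ge r_1+\dots+r_{\ell_d}.\tag{4}$$
If $h$ certifies the point, then also
$$R_1+R_2+R_3\ge h(U_1)+h(U_2U_3)=2r_1+h(U_1\mid Y_1)+h(U_2U_3\mid Y_1)\ge2r_1+r_2.$$
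Put $s=\max(0,r_1+r_2-R_1)$. These inequalities show that
$$(x_{e1})_e=(r_1,\ R_2-s,\ R_3,\ 0),\qquad (x_{e2})_e=(R_1-r_1,\ s,\ 0,\ s)$$
is a superposition certificate. So superposition coding suffices.

Now unify encoders 3 and 4. The result is valid, and the code $(X_1,\ X_2,\ X_1+X_2)$ achieves $r=(1,1)$, $R=(1,1,1)$. A superposition certificate would need $x_{11}=1$, hence $x_{12}=0$, hence $x_{22}=x_{32}=1$. This leaves nothing of source 1 for the fan $\{2,3\}$. ∎

### Proof for vector linear codes

**Step 1: a valid instance $\mathsf B$ for which they do not suffice.** We use the Fano and non-Fano matroids, following the idea of [8, 9].

Put $p=2$ if $q$ is odd and $p=3$ if $q$ is even. Let $\rho$ be the rank function over $\mathbb F_p$ of the seven nonzero vectors in $\{0,1\}^3$. Name them $1,2,3,12,13,23,123$ by their supports. The dependent triples are the six of the form $\{i,j,ij\}$ or $\{k,ij,123\}$, where $\{i,j,k\}=\{1,2,3\}$, together with $\{12,13,23\}$ when $p=2$. Each has the form $\{v,w,v+w\}$.

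The encoders of $\mathsf B$ are all eight vectors of $\{0,1\}^3$. The level-1 fans are $\{0\}$ and the dependent triples. The level-2 fans are the sets $\{0\}\cup S$, with $S$ an independent triple. This instance is valid.

Take $X_1\in\mathbb F_p$ and $X_2\in\mathbb F_p^3$ uniform, and put $U_v=X_1+v\cdot X_2$. All decoders succeed, because
$$U_0=X_1,\qquad U_v+U_w-U_{v+w}=X_1,\qquad U_v-U_0=v\cdot X_2.$$
After scaling, the point $r=(1,3)$, $R=(1,\dots,1)$ lies in $\mathcal R(\mathsf B)$.

Suppose this point has a vector linear certificate $h$ over $\mathbb F_q$. For sets $S$ of nonzero vectors put $g(S)=h(U_S\mid Y_1)$. Since $h(U_0Y_1)=h(U_0)\le1=h(Y_1)$, we have $h(U_0\mid Y_1)=0$. Therefore:

- $g(\{v\})\le1$ for every $v$, and $g(S)\le h(Y_2\mid Y_1)=3$ for every $S$;
- for an independent triple, $g(S)=h(U_0U_S\mid Y_1)\ge3$;
- for a dependent triple, $g(S)=h(U_S)-1\le2$.

Subadditivity gives $g(S)=|S|$ on independent sets, and monotonicity then gives $g=\rho$.

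Take direct sums of the arrangements making up $h$, and pass to the quotient by the subspace for $Y_1$. This gives, for each $n$, subspaces $V_v$ over $\mathbb F_q$ with
$$\dim\sum_{v\in S}V_v=n\rho(S)+o(n)\quad\text{for all }S.\tag{5}$$
Replacing any $V_v$ by a subspace of codimension $o(n)$ preserves (5). By (5), such replacements let us arrange in turn that:

1. the sum $V_1+V_2+V_3$ is direct;
2. $V_{ij}\subseteq V_i+V_j$ for each pair $ij$;
3. $V_{123}\subseteq V_{ij}+V_k$ whenever $\{i,j,k\}=\{1,2,3\}$;
4. $V_{123}\cap V_1=V_{123}\cap(V_2+V_3)=0$.

Each $z\in V_{123}$ is then uniquely $z_1+z_2+z_3$ with $z_i\in V_i$, and conditions 2 and 3 give $z_i+z_j\in V_{ij}$. By condition 4, the maps $z\mapsto z_1$ and $z\mapsto z_2+z_3$ are injective, so their images have dimension $n+o(n)$. Now
$$(z_1+z_2)+(z_1+z_3)-(z_2+z_3)=2z_1.$$
If $q$ is odd, the first image lies in $V_1\cap(V_{12}+V_{13}+V_{23})$. If $q$ is even, the second lies in $V_{23}\cap(V_{12}+V_{13})$. By (5) and the choice of $p$, the relevant intersection has dimension $n(1+2-3)+o(n)=o(n)$. This is a contradiction.

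**Step 2: $\mathsf B$ is a minor of an instance for which they suffice.** Form $\mathsf A$ by giving each decoder $d$ of $\mathsf B$ private copies of the encoders in $F_d$. When $|F_d|\ge2$, also give each copy a new *partner* encoder, and add an *auxiliary* decoder of level $\ell_d$ that sees just this pair. The partners serve only to ensure (V2).

Within each connected component of $\mathsf A$, all decoders have the same level $\ell$. Consider a nonnegative integer point satisfying (4). Represent source $k$ by $r_k$ symbols of a large extension field $\mathbb F_{q^m}$. In each component, encode the first $r_1+\dots+r_\ell$ symbols by a Reed–Solomon code, and give each encoder $e$ its own $R_e$ code symbols. By (4), every decoder succeeds, so the $\mathbb F_q$-ranks divided by $m$ certify the point. Integer points generate the rational cone (4). Hence $\mathcal R_q(\mathsf A)=\mathcal R(\mathsf A)$.

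Now unify the copies of each encoder, two at a time, and then contract the partners. The result is $\mathsf B$. Every instance along the way is valid:

- *(V1).* An auxiliary fan contains a private partner, so it lies in no other fan. If the fan of an original decoder $d'$ lies in another original or auxiliary fan belonging to $d$, then $F_{d'}\subsetneq F_d$ in $\mathsf B$, so $\ell_{d'}<\ell_d$.
- *(V2).* Each partner is seen only by its own auxiliary decoder, while every other encoder is seen by an original decoder. During the unifications, each non-partner is the only non-partner in some fan. During the contractions, the original decoders distinguish the encoders of $\mathsf B$.
- *(V3).* The original decoders remain throughout.

Sufficiency holds at the start and fails at the end. By Theorem 2 it is not lost at a contraction, so it is lost at a unification. ∎

The reduction to twelve forbidden minors for scalar binary codes in [1] uses only the operations of Theorem 2, so Theorem 3 does not affect it.
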